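\documentclass[aps,10pt,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Shaped interaction ramps for the radiation-free creation of matter-wave lattice solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present ramps of the scattering length that convert a repulsive single-site lattice soliton into an attractive one without shedding atoms. We work with the discrete nonlinear Schr\"odinger equation at weak tunneling $J$. Every monotonic quench leaves an infidelity of order $J^2$, and a sudden quench is the best of them at this order. We prove that a weak resonant modulation, added to any given quench, removes this error exactly, including all nonlinear contributions. When the modulation is limited to a duration $T$, the infidelity is exponentially small in $T$. We also prove that no bounded ramp achieves a faster than exponential decrease. The shortest time needed to reach an infidelity $\eps$ is therefore of order $\ln(1/\eps)$. The scattering length is the only control, and its amplitude and slew rate stay arbitrarily close to those of the original quench.
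\end{abstract}

\maketitle

\section{Introduction}

A bright matter-wave soliton is a condensate that is held together by its own interactions \cite{khaykovich2002,strecker2002}. In an optical lattice, both signs of the interaction can bind such a state \cite{trombettoni2001}. Attractive solitons lie below the lowest band and have a uniform phase. Repulsive solitons lie above it, and their sign alternates from site to site \cite{eiermann2004,kevrekidis2009}.

Cruickshank \emph{et al.} recently observed attractive lattice solitons \cite{observation} and developed a procedure to prepare them \cite{source}. They first create a repulsive single-site soliton and then quench the scattering length $a_\text{s}$ from positive to negative values. They optimized the end point and the duration of the quench, and found that the fastest quenches, lasting $1$--$5$\,ms, work best. Two sources of error remain. The initial and final solitons have different tails, and the quench must cross $a_\text{s}=0$, where no soliton exists that the atoms could follow adiabatically.

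Several related control methods are known. Shortcuts based on a variational ansatz shape the interaction to steer the width of a soliton or droplet, but they do not control the radiation outside the ansatz \cite{li2016,li2026a,li2026b}. Exact methods use further controls, such as site-dependent potentials \cite{masuda2014}, engineered complex couplings \cite{impens2026}, or five control potentials on a ring \cite{nersesyan2026}. An instantaneous phase imprint of $\pi$ per site exchanges repulsive and attractive solitons of equal interaction strength \cite{kevrekidis2009,cucchietti2010}, but it requires a force pulse. Periodic modulation of $a_\text{s}$ can suppress tunneling \cite{abdullaev2010}, and simulations show that it can make a wave packet alternate between the two types of soliton \cite{gubeskys2005}. We are not aware of an earlier exact conversion by $a_\text{s}$ alone, or of matching bounds on the time it takes.

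In this article, we solve this problem for strongly localized solitons in the tight-binding model. Monotonic quenches have an error floor (Theorem~\ref{th:floor}). An arbitrarily weak modulation of any given quench removes the error completely, and a modulation of duration $T$ leaves an infidelity below $e^{-cT}$ (Theorem~\ref{th:main}). Every bounded ramp leaves at least $e^{-CT}$ (Theorem~\ref{th:limit}). The results are analytical, and we report no measurements or simulations.

The construction treats the central site as a source that drives the tails. We modulate its phase such that the total source has no spectral weight inside the band. Suppressing leakage by spectral design is familiar from qubit control \cite{motzoi2009}. We also borrow the inward solution of a chain from flatness-based control \cite{fliess1995,martin2018}, and the Ehrenpreis cutoff functions from Ref.\,\cite{hormander}. The new step is to achieve the cancellation in the full nonlinear dynamics, across the change of sign, and with the optimal scaling in time.

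Section~\ref{sec:setup} introduces the model and the solitons, and Sec.\,\ref{sec:monotonic} analyzes unmodulated quenches. In Sec.\,\ref{sec:modulation} we solve the linear control problem. We use this solution in Sec.\,\ref{sec:creation} to construct the ramps, before proving the speed limit.

\section{Theoretical setup}\label{sec:setup}

We describe the condensate by the discrete nonlinear Schr\"odinger equation \cite{trombettoni2001} with $\hbar=1$,
\begin{equation}\label{eq:dnls}
i\dot\psi_n=-J(\psi_{n+1}+\psi_{n-1})+g(t)|\psi_n|^2\psi_n,\qquad \sum_{n\in\mathbb Z}|\psi_n|^2=1 .
\end{equation}
The coupling $g$ is proportional to $a_\text{s}$ and to the atom number. All our states are even, $\psi_{-n}=\psi_n$, a property that Eq.\,\eqref{eq:dnls} preserves.

A quench is specified by a Lipschitz function $\mu(t)$ with $\mu(0)=0$. It equals $\mu_->0$ for $t\le-\tau$ and $\mu_+<0$ for $t\ge\tau$. These two values are the chemical potentials of the initial and target solitons. We measure energies in units of $G=\frac12\min(\mu_-,|\mu_+|)$ and times in units of $1/G$. Then $|\mu_\pm|\ge2$, and the tunneling becomes
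\[
\delta=J/G .
\]
We keep the dimensionless function $\mu(t)$ fixed and take $\delta$ small. We set $\Phi_0(t)=\int_0^t\mu$, and denote by $\Phi_\pm$ the affine function that agrees with $\Phi_0$ for $\pm t\ge\tau$.

Constants $C$, and those implied by $O(\cdot)$, depend only on the function $\mu$. Constants $C_\eta$ may also depend on a bandwidth $\eta$ introduced below. None of them depends on $\delta$, on the duration $T$, or on the integer $m$ of Sec.\,\ref{sec:windows}.

\subsection{Central site and tails}

We write $\psi_0=\rho e^{-i\Phi}$ and $\psi_n=\delta^ny_n$ for $n\ge1$. The normalization and the real part of the equation for $\dot\psi_0/\psi_0$ give
\begin{equation}\label{eq:g}
\rho^2=1-2\sum_{n\ge1}\delta^{2n}|y_n|^2,\qquad
g=\rho^{-2}\Big[\dot\Phi+2\delta^2\rho^{-1}\Re(e^{i\Phi}y_1)\Big].
\end{equation}
Let $e_1=(1,0,0,\dots)$ and $(Dy)_n=y_{n-1}+\delta^2y_{n+1}$, with $y_0=0$. The equations for $n\ge1$ become
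\begin{align}
F(y,\Phi)&:=i\dot y+Dy+e^{-i\Phi}e_1-\delta^2\cN(y,\Phi,\dot\Phi)=0,\label{eq:tail}\\
\cN_n&=g\,\delta^{2n-2}|y_n|^2y_n+\delta^{-2}(1-\rho)e^{-i\Phi}(e_1)_n,\nonumber
\end{align}
with $\rho$ and $g$ taken from Eq.\,\eqref{eq:g}. Conversely, Eq.\,\eqref{eq:tail} implies $\rho\dot\rho=-2\delta^2\Im(y_1\bar\psi_0)$, which is the remaining imaginary part of the central equation. We can therefore treat $\Phi$ as the control, solve Eq.\,\eqref{eq:tail}, and read off $g(t)$ afterwards.

We use two sequence spaces $Z\subset Y$, with norms
\[
\|y\|_Z=\sup_{n\ge1}|y_n|,\qquad \|y\|_Y=\sup_{n\ge1}A^{-n}|y_n|,\qquad A\ge1 .
\]
For $\delta^2A^3\le1$ we have $\delta^{2n-2}|y_n|^3\le A^3\|y\|_Y^3$. The sum in $\rho^2$ is at most $2\delta^2A^2\|y\|_Y^2$ for small $\delta$. Hence $\cN$ maps into $Z$. On any bounded set of $(y,\dot\Phi)\in Y\times\mathbb R$, the map $\cN$ and its first two derivatives are bounded uniformly for small $\delta$. It is also gauge covariant,
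\[
\cN(e^{i\alpha}y,\Phi-\alpha,\dot\Phi)=e^{i\alpha}\cN(y,\Phi,\dot\Phi).
\]

\subsection{Single-site solitons}

The solitons are the usual continuations from vanishing tunneling \cite{mackay1994}. Inserting $\Phi=\mu_\pm t$ and $y=e^{-i\Phi}v^\pm$ in Eq.\,\eqref{eq:tail} gives
\[
v^\pm=(\mu_\pm+D)^{-1}\big[\delta^2\cN(v^\pm,0,\mu_\pm)-e_1\big].
\]
For $\delta\le1/2$ we have $\|D\|_Z\le5/4$, so the resolvent has norm at most $4/3$ on $Z$. For small $\delta$, the right-hand side is a contraction on the real ball $\|v\|_Z\le2$. Its fixed point defines a real normalized soliton $\phi^\pm$ with coupling $g_\pm=\mu_\pm+O(\delta^2)$.

The tails obey, uniformly in $n\ge1$,
\begin{equation}\label{eq:ratio}
\phi^\pm_n/\phi^\pm_{n-1}=-(\delta/\mu_\pm)\,[1+O(\delta^2)] .
\end{equation}
To see this, use $(\mu_\pm-g_\pm\phi_n^2)\phi_n=-\delta(\phi_{n+1}+\phi_{n-1})$ with $\phi_n^2=O(\delta^2)$ for $n\ge1$. It gives $\sup_{j\ge n}|\phi_j|\le2\delta\sup_{j\ge n-1}|\phi_j|$, and thus $|\phi_n|\le2\delta|\phi_{n-1}|$. Inserting $|\phi_{n+1}|\le2\delta|\phi_n|$ in the same equation yields Eq.\,\eqref{eq:ratio}. In particular, $\phi^-$ alternates in sign and $\phi^+$ is positive.

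\subsection{Distance from the target}

We quantify the error by the infidelity $\eps=1-|\langle\phi^+|\psi\rangle|^2$. To propagate errors, we use the ratios $z_n=\psi_n/\psi_0$ for $n\ge1$, with the $\ell^2$ norm $\|\cdot\|$. The solitons correspond to fixed points $z^\pm$. Equation~\eqref{eq:dnls} becomes
\begin{equation}\label{eq:z}
i\dot z=-(\delta S+g)z-\delta e_1+W,\qquad
W_n=2\delta z_1z_n+g\,\frac{|z_n|^2+2\|z\|^2}{1+2\|z\|^2}\,z_n .
\end{equation}
Here, $(Sz)_n=z_{n+1}+z_{n-1}$ with $z_0$ replaced by zero, so $S$ is self-adjoint. For $\|z\|=O(\delta)$, the Lipschitz constant of $W$ is $O(\delta^2)$, and Lagrange's identity gives
\begin{equation}\label{eq:epsz}
\eps=2\|z-z^+\|^2\,[1+O(\delta^2)] .
\end{equation}

After the ramp, the energy
\[
H(z)=\frac{g_+}{2}\,\frac{1+2\sum_n|z_n|^4}{(1+2\|z\|^2)^2}+\delta H_1(z)
\]
is conserved, where the hopping term $H_1$ is smooth. Its expansion around the critical point $z^+$ reads $H(z)-H(z^+)=2|g_+|\,\|z-z^+\|^2[1+O(\delta)]$ for $\|z\|=O(\delta)$. The infidelity at the end of a ramp is therefore preserved, up to a factor $1+O(\delta)$, for all later times.

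\section{Monotonic quenches}\label{sec:monotonic}

The error of an unmodulated quench is set by the number
\begin{equation}\label{eq:I}
I=\frac{e^{-i\Phi_0(\tau)}}{\mu_+}-\frac{e^{-i\Phi_0(-\tau)}}{\mu_-}+i\int_{-\tau}^{\tau}e^{-i\Phi_0(t)}\,dt .
\end{equation}

\begin{theorem}\label{th:floor}
Let $g=\mu+O(\delta^2)$ on $[-\tau,\tau]$, and start from $\phi^-$ at $t=-\tau$. Then $\eps(\tau)=2\delta^2|I|^2+O(\delta^3)$. If $\mu$ is monotonic, then
\[
|I|\ge \frac1{\mu_-}+\frac1{|\mu_+|},
\]
which is the value for an instantaneous jump.
\end{theorem}

\begin{proof}
Equation~\eqref{eq:z} gives $\|z\|=O(\delta)$ on $[-\tau,\tau]$, and hence $i\dot z=-\mu z-\delta e_1+O(\delta^2)$. Since $z^\pm=-\delta e_1/\mu_\pm+O(\delta^2)$, integration yields
\[
z(\tau)-z^+=\delta Ie^{i\Phi_0(\tau)}e_1+O(\delta^2).
\]
The first claim follows from Eq.\,\eqref{eq:epsz}.

For monotonic $\mu$, the function $u=-\mu$ is nonnegative and nondecreasing on $[0,\tau]$. Put $\Theta(t)=\int_0^tu$. The terms of Eq.\,\eqref{eq:I} that belong to $t>0$ have real part
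\[
-\frac{\cos\Theta(\tau)}{|\mu_+|}-\int_0^\tau\sin\Theta\,dt
=-\frac1{|\mu_+|}-\int_{u>0}(1-\cos\Theta)\,\frac{\dot u}{u^2}\,dt\le-\frac1{|\mu_+|}.
\]
We integrated by parts, and the lower boundary term vanishes because $(1-\cos\Theta)/u\le t^2u/2$. In the same way, the terms for $t<0$ contribute at most $-1/\mu_-$.
\end{proof}

This is consistent with the preference for fast quenches found in Ref.\,\cite{source}. It also shows that optimizing the duration cannot remove the error. In physical units, the leading-order floor is $2J^2(1/\mu_-+1/|\mu_+|)^2$.

\section{Modulation of the central site}\label{sec:modulation}

We fix a bandwidth $0<\eta\le1/4$ and set $A=16/\eta$. For small $\delta$ this gives
\begin{equation}\label{eq:Dnorm}
\|D\|_Y\le A^{-1}+\delta^2A\le\eta/8 .
\end{equation}
Throughout, $\delta$ is chosen after $\eta$, and so small that $C_\eta\delta^2\le\eta^2$ for each of the finitely many constants $C_\eta$ that occur.

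\subsection{Form of the modulation}

Let $h(t)$ be a bounded complex envelope whose spectrum lies in $[-\eta,\eta]$. We modulate the central phase as
\begin{equation}\label{eq:phase}
\Phi=\Phi_0+\vartheta,\qquad \vartheta=-2\Im(he^{i\Phi_0}),
\end{equation}
so that
\[
e^{-i\Phi}=e^{-i\Phi_0}+h-\bar he^{-2i\Phi_0}+O(|h|^2).
\]
The term $h$ acts on the band. The term containing $\bar h$ is off resonance, and we include its response in the ansatz. Define $q_\pm$ by
\[
(i\partial_t+2\mu_\pm+D)q_\pm=\bar he_1 .
\]
More precisely, $\bar q_\pm$ is obtained from $h$ by multiplying each mode $e^{-i\omega t}$ with $(2\mu_\pm-\omega+D)^{-1}e_1$. This factor is analytic and bounded by $1$ in $Z$ for $|\omega|\le1/2$.

Let $p_+(t)$ rise smoothly from $0$ at $t=-\tau$ to $1$ at $t=\tau$, and let $p_-=1-p_+$. We write the tails as
\begin{equation}\label{eq:ansatz}
y=\sum_\pm p_\pm\big(e^{-i\Phi_\pm}v^\pm+e^{-2i\Phi_\pm}q_\pm\big)+\xi .
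\end{equation}
The unknown is $X=(\xi,h)$. We measure its size at time $t$ by $|X|=\|\xi\|_Y+|X|_0$, where
\[
|X|_0=|h|+|\dot h|+|\ddot h|+\|q_+\|_Z+\|q_-\|_Z .
\]
Inserting Eqs.\,\eqref{eq:phase} and \eqref{eq:ansatz} in Eq.\,\eqref{eq:tail} gives
\begin{equation}\label{eq:split}
F=r+L_0X+\Gamma X+\delta^2BX+Q(X),\qquad L_0X=i\dot\xi+D\xi+he_1 .
\end{equation}
The other four terms take values in $Z$ and have the following properties.

(i) The residual $r$ is the value of $F$ at $X=0$. It vanishes for $|t|\ge\tau$, and $\|r\|_Z\le C$.

(ii) The switching term
\[
\Gamma X=\sum_\pm e^{-2i\Phi_\pm}\big(i\dot p_\pm q_\pm+p_\pm\bar he_1\big)-e^{-2i\Phi_0}\bar he_1
\]
also vanishes for $|t|\ge\tau$, and $\|\Gamma X\|_Z\le C|X|_0$.

(iii) $B$ is the derivative of $-\cN$ at $X=0$, and $\|BX\|_Z\le C_\eta|X|$. For $\pm t\ge\tau$ it coincides with the operator $B_\pm$ obtained by setting $p_\pm=1$, $p_\mp=0$ and $\Phi_0=\Phi_\pm$ at all times.

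(iv) $Q$ contains the Taylor remainders of $e^{-i\Phi}$ and $\delta^2\cN$. It obeys $Q(0)=0$ and, on bounded sets,
\begin{equation}\label{eq:Q}
\|Q(X)-Q(X')\|_Z\le C(|h|+|h'|)|h-h'|+C_\eta\delta^2(|X|+|X'|)|X-X'| .
\end{equation}

\subsection{Frequency windows}\label{sec:windows}

A window that is exactly constant on the band and has compact support cannot decay exponentially in time. We therefore use a family of windows, labeled by an integer $m\ge1$, whose kernels fall off like a Gaussian down to a level exponentially small in $m$. Define
\[
w(t)=\min(t^2,m^2)/m .
\]
Since $\sqrt w$ is subadditive, we have
\begin{equation}\label{eq:w}
w(t)\le2w(s)+2w(t-s),\qquad w(t)\le|t|,\qquad w(\eta t)\ge\eta^2w(t).
\end{equation}

Following Ref.\,\cite{hormander}, take a fixed smooth even function that equals $1$ for $|x|\le5/8$ and $0$ for $|x|\ge7/8$. Convolve it with the uniform probability densities on $[-a_j,a_j]$, where $a_j=1/(16\sqrt{mj})$ and $j=1,\dots,m$. Because $\sum_ja_j\le1/8$, the result $\chi_m$ equals $1$ for $|x|\le1/2$ and vanishes for $|x|\ge1$. The derivative of the $j$th density is a measure of total variation $1/a_j$. Placing one derivative on each of the first $j$ densities shows that $\chi=\chi_m$ satisfies
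\begin{equation}\label{eq:chi}
|\chi^{(j+l)}|\le C\big(16\sqrt{mj}\big)^j,\qquad 0\le j\le m,\quad l=0,1,2 ,
\end{equation}
with $0^0=1$.

\begin{lemma}\label{lem:kernel}
Let $\chi$ obey Eq.\,\eqref{eq:chi}. Let $P$ be an operator-valued function that is analytic, with norm at most $M/(1+x^2)$, on the disc of radius $1/4$ around each $x\in\operatorname{supp}\chi$. Then, with $c=(32e)^{-2}$,
\[
\Big\|\int\chi(x)P(x)e^{-ixt}dx\Big\|\le\frac{CM}{1+t^2}\,e^{-cw(t)} .
\]
\end{lemma}

\begin{proof}
Fix $j\le m$ and put $\Lambda=16\sqrt{mj}$. For $n\le j+2$, let $n'=\max(n-2,0)$. Then $|\chi^{(n)}|\le C\Lambda^{n'}$. Cauchy's estimate gives
\[
(1+x^2)\|P^{(n)}\|\le4^nn!\,M\le32(12j)^{n'}M\le32\Lambda^{n'}M .
\]
By the Leibniz rule, the derivatives of $\chi P$ of orders $j$ and $j+2$ are bounded by $CM(2\Lambda)^j/(1+x^2)$. Integrating by parts $j$ and $j+2$ times bounds the integral by $CM(2\Lambda/|t|)^j/(1+t^2)$. For $j=\lfloor\min(m,ct^2/m)\rfloor$ we have $(2\Lambda/|t|)^j\le e^{-j}\le e^{1-cw(t)}$.
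\end{proof}

We will use the rate $a=c\eta^2/4$ and the kernels
\begin{equation}\label{eq:kernels}
k(t)=\frac{\eta\,e^{-4aw(t)}}{1+\eta^2t^2},\qquad K(t)=\frac1{2\pi}\int\chi_m(\omega/\eta)e^{-i\omega t}d\omega .
\end{equation}
The envelope $K$ is real, has unit area, and obeys $|K|\le C\eta$ and $|\dot K|\le C\eta^2$.

\subsection{Linear response of a soliton}

We now invert the linearization around each soliton. It is important to include the small term $\delta^2B_\pm$ in this inverse. Treating it by iteration would apply the window again and again and spoil the Gaussian decay.

\begin{lemma}\label{lem:inverse}
There are real-linear maps $R_\pm$, defined on bounded continuous sources $f:\mathbb R\to Z$, such that $X=R_\pm f$ solves $(L_0+\delta^2B_\pm)X=f$. The spectrum of $h$ lies in $[-\eta,\eta]$, and
\begin{equation}\label{eq:Rbounds}
|X|_0\le C\,k*\|f\|_Z,\qquad \|\xi\|_Y\le C_\eta\,k*\|f\|_Z,\qquad |h-K*f_1|+|\dot h|\le C\eta\,k*\|f\|_Z .
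\end{equation}
\end{lemma}

\begin{proof}
\emph{Two ways to solve the chain.} Consider the equation
\begin{equation}\label{eq:chain}
(\omega+D)\xi+he_1=f .
\end{equation}
For complex $\omega$ with $|\omega|\ge\eta/4$, Eq.\,\eqref{eq:Dnorm} provides the \emph{outer} solution $h=0$, $\xi=(\omega+D)^{-1}f\in Y$.

For $|\omega|\le1/2$, we set $\xi_0=h$ and solve from the outside towards the center. Equation~\eqref{eq:chain} then reads $\xi_{n-1}+\omega\xi_n+\delta^2\xi_{n+1}=f_n$ for $n\ge1$. Let $U$ be the shift that deletes the first entry of a sequence. The \emph{inner} solution is
\begin{equation}\label{eq:inner}
(h,\xi_1,\xi_2,\dots)=(1+\omega U+\delta^2U^2)^{-1}(f_1,f_2,\dots).
\end{equation}
Its supremum norm is at most $4\|f\|_Z$, and $|h-f_1|\le4(|\omega|+\delta^2)\|f\|_Z$. Both solutions are analytic in $\omega$.

\emph{Rotating frame.} Multiply $\xi$, $h$ and $f$ by $e^{i\Phi_\pm}$. By gauge covariance, $B_\pm$ becomes invariant under time translations. It couples the unknowns to their complex conjugates, so we add the conjugate equation and regard the conjugates as independent unknowns $(\xi',h')$. For a mode $e^{-i\nu t}$, we obtain two copies of Eq.\,\eqref{eq:chain}, at the frequencies
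\[
\omega=\mu_\pm+\nu,\qquad \omega'=\mu_\pm-\nu .
\]
The copies are coupled by a term $\delta^2\hat B(\nu)$ with values in $Z^2$. This term depends on $\nu$ only through $\dot\vartheta$ and $q_\pm$, that is, only in its action on $h$ and $h'$.

Since $|\omega+\omega'|\ge4$, at most one of the two frequencies is small. We define three right inverses of the uncoupled system:
\begin{itemize}
\item $P_1$, for $|\omega|\le\eta$, uses the inner solution in the first copy and the outer solution in the second.
\item $P_2$, for $|\omega'|\le\eta$, exchanges these roles.
\item $P_3$, for $|\omega|,|\omega'|\ge\eta/2$, uses the outer solution in both copies.
\end{itemize}
On discs of radius $\eta/4$ around the respective frequencies, $P_j$ and $\hat BP_j$ are analytic and bounded by $C_\eta$. Here we use that $h$ is nonzero only for small $\omega$, and $h'$ only for small $\omega'$. Hence $\|\delta^2\hat BP_j\|\le\eta^2$ on $Z^2$, and
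\[
\tilde P_j=P_j(1+\delta^2\hat BP_j)^{-1}
\]
is an analytic right inverse of the coupled system. The combination
\begin{equation}\label{eq:symbol}
\chi_m(\omega/\eta)\tilde P_1+\chi_m(\omega'/\eta)\tilde P_2+\big[1-\chi_m(\omega/\eta)-\chi_m(\omega'/\eta)\big]\tilde P_3
\end{equation}
is then an exact right inverse for every real $\nu$.

\emph{Kernels.} The component $h$ comes only from the first term of Eq.\,\eqref{eq:symbol}. By Eq.\,\eqref{eq:inner}, its symbol is $\chi_m(\omega/\eta)$ times an analytic function bounded by $8$. This function differs from the map $(f,f')\mapsto f_1$ by $O(\eta)$. The symbols of $\dot h$, $\ddot h$ and $\bar q_\pm$ contain an additional bounded analytic factor, which is $O(\eta)$ for $\dot h$. Lemma~\ref{lem:kernel} with $x=\omega/\eta$, together with Eq.\,\eqref{eq:w}, gives the first and third bounds in Eq.\,\eqref{eq:Rbounds}. The component $h'$ is treated in the same way.

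For $(\xi,\xi')$, note that $\tilde P_3=\operatorname{diag}(1,-1)/\nu+O(C_\eta\nu^{-2})$ at large $|\nu|$. We subtract $\operatorname{diag}(1,-1)/(\nu+i)$ from each $\tilde P_j$ and apply Lemma~\ref{lem:kernel} to the three terms, with $x=\nu/\eta$ and $M=C_\eta$. The subtracted symbol has a kernel bounded by $e^{-|t|}\le C_\eta k(t)$. This gives the second bound.

All kernels are integrable, so convolution with a bounded continuous source solves the doubled system in the sense of distributions. The equation itself then shows that $\xi$ and $\xi'$ are continuously differentiable in $Y$. For the source $(f,\bar f)$, the averages $\frac12(\xi+\bar\xi')$ and $\frac12(h+\bar h')$ solve the original real-linear equation. After undoing the rotation, both $h$ and $\bar h'$ have their spectrum in $[-\eta,\eta]$, and the bounds are unchanged.
\end{proof}

\section{Creation of lattice solitons}\label{sec:creation}

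\begin{theorem}\label{th:main}
For every quench $\mu(t)$ there is an $\eta_0>0$ with the following property. For each $0<\eta\le\eta_0$, there are $\delta_0,T_0,c_\eta>0$ such that for all $0<\delta\le\delta_0$:

(a) There is a Lipschitz ramp $g(t)$ with
\begin{equation}\label{eq:small}
|g-\mu|+|\dot g-\dot\mu|\le C\eta
\end{equation}
and a solution of Eq.\,\eqref{eq:dnls} such that $g(t)\to g_\pm$ and $\|\psi(t)-e^{-i\Phi_0(t)}\phi^\pm\|\to0$ as $t\to\pm\infty$. One such ramp exists for each $m\ge1$, and it has the form
\begin{equation}\label{eq:pulse}
g(t)=\mu(t)\Big[1+2K(t)\Im\big(Ie^{i\Phi_0(t)}\big)\Big]+O(\eta^2).
\end{equation}

(b) For every $T\ge T_0$, there is a ramp $g_T$ that obeys Eq.\,\eqref{eq:small} and equals $g_\pm$ for $\pm t\ge T/2$. Starting from $\phi^-$ at $t=-T/2$, it achieves
\[
\eps(t)\le\delta^2e^{-c_\eta T}\qquad\text{for all }t\ge T/2 .
\]
\end{theorem}

Equation~\eqref{eq:pulse} describes a weak oscillation of the scattering length at the frequency of the chemical potential. Its slow envelope extends to both sides of the zero crossing, and its amplitude and phase are set by the error $I$ of the unmodulated quench. The quench itself does not have to be sudden.

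\subsection{Exact conversion}

We look for a solution of $F=0$ in the form
\[
X=Rf:=R_+(p_+f)+R_-(p_-f).
\]
By Eq.\,\eqref{eq:split} and Lemma~\ref{lem:inverse}, it suffices to solve
\begin{equation}\label{eq:fixed}
f=-r-\Gamma Rf-\delta^2\sum_\pm(B-B_\pm)R_\pm(p_\pm f)-Q(Rf).
\end{equation}
We work in the Banach space of continuous functions $f:\mathbb R\to Z$ that vanish at infinity and have finite norm
\[
\|f\|_*=\sup_t\sigma(t)e^{2aw(t)}\|f(t)\|_Z,\qquad
\sigma(t)=\begin{cases}\eta,&|t|\le\tau,\\1,&|t|>\tau.\end{cases}
\]
The factor $\sigma$ expresses that a brief source needs only a weak modulation, because the correction is spread over a time $1/\eta$.

Equation~\eqref{eq:w} gives $e^{-4aw(t-s)}e^{-2aw(s)}\le e^{-aw(t)}$. In addition,
\[
\int\frac{\eta}{1+\eta^2(t-s)^2}\,\frac{ds}{\sigma(s)}\le\pi+2\tau .
\]
Therefore $k*\|f\|_Z\le Ce^{-aw}\|f\|_*$, and Lemma~\ref{lem:inverse} yields
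\begin{equation}\label{eq:Rdecay}
|Rf|_0\le Ce^{-aw(t)}\|f\|_*,\qquad |Rf|\le C_\eta e^{-aw(t)}\|f\|_* .
\end{equation}
Since $k$ is integrable, $|R_\pm(p_\pm f)|$ also tends to zero as $|t|\to\infty$. We now estimate the four terms of Eq.\,\eqref{eq:fixed}.

The first two are supported in $[-\tau,\tau]$, where $\sigma e^{2aw}\le C\eta$. Hence $\|r\|_*\le C_0\eta$ for a constant $C_0$, and $\|\Gamma Rf\|_*\le C\eta\|f\|_*$.

In the third term, $B-B_+$ vanishes for $t\ge\tau$, while $p_+f$ vanishes for $s\le-\tau$. For the remaining pairs $(t,s)$ we have $|t|\le|t-s|+\tau$. It follows that $w(t)\le2w(t-s)+2\tau$, and thus $e^{-4aw(t-s)}\le Ce^{-2aw(t)}$. The same holds for the other sign. The norm of this term is therefore at most $C_\eta\delta^2\|f\|_*$.

In the fourth term, the two factors $e^{-aw}$ from Eq.\,\eqref{eq:Rdecay} multiply and restore the weight $e^{-2aw}$. On the ball $\|f\|_*\le2C_0\eta$, Eq.\,\eqref{eq:Q} gives
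\[
\|Q(Rf)-Q(Rf')\|_*\le(C\eta+C_\eta\delta^2)\|f-f'\|_* .
\]

The right-hand side of Eq.\,\eqref{eq:fixed} thus has Lipschitz constant at most $C\eta$ on this ball, and it equals $-r$ at $f=0$. We choose $\eta_0$ such that $C\eta_0\le1/2$. The map is then a contraction of the ball, uniformly in $m$. Its fixed point satisfies $\|f+r\|_*\le C\eta^2$ and defines an exact solution of Eq.\,\eqref{eq:dnls}.

For this solution, $\vartheta$, $\dot\vartheta$ and $\ddot\vartheta$ are $O(\eta)$. The norm $\|y\|_Y$ is at most $C_\eta$, and by Eq.\,\eqref{eq:tail} so is $\|\dot y\|_Y$. Equation~\eqref{eq:g} therefore gives $g=\mu+\dot\vartheta+O(C_\eta\delta^2)$, with the same error bound for the time derivative. This proves Eq.\,\eqref{eq:small}. The limits in (a) follow from $|X|\to0$. We also record that $\|z\|\le C_\eta\delta$ at all times, and that Eq.\,\eqref{eq:Rdecay} implies
\begin{equation}\label{eq:tails}
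|g-g_\pm|\le C\eta\,e^{-aw(t)},\qquad \|z-z^\pm\|\le C_\eta\delta\,e^{-aw(t)}\qquad(\pm t\ge\tau).
\end{equation}

To obtain the pulse shape, we integrate the first component of the residual. With $v_1^\pm=-1/\mu_\pm+O(\delta^2)$, this gives $\int r_1\,dt=-iI+O(\delta^2)$. The last bound in Eq.\,\eqref{eq:Rbounds}, together with $|\dot K|\le C\eta^2$, then shows that
\[
h=-K*r_1+O(\eta^2)=iIK(t)+O(\eta^2),\qquad \dot h=O(\eta^2).
\]
Inserting this in $\dot\vartheta=-2\mu\Re(he^{i\Phi_0})-2\Im(\dot he^{i\Phi_0})$ yields Eq.\,\eqref{eq:pulse} and completes the proof of (a).

\subsection{Ramps of finite duration}

Given $T$, we take the exact solution $(g,z)$ with $m=\lfloor T/2\rfloor-1$, and require $m\ge\tau$. We define
\[
g_T=\begin{cases}
g,&|t|\le m,\\
g_\pm+(m+1-|t|)(g-g_\pm),&m\le\pm t\le m+1,\\
g_\pm,&\pm t\ge m+1 .
\end{cases}
\]
This ramp obeys Eq.\,\eqref{eq:small}. Since $w=m$ for $|t|\ge m$, Eq.\,\eqref{eq:tails} shows that $g_T-g$ is at most $C\eta e^{-am}$.

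Let $z_T$ be the solution that is driven by $g_T$ and equals $z^-$ for $t\le-m-1$. The self-adjoint part of Eq.\,\eqref{eq:z} does not change the norm of $z_T-z$. As long as $\|z_T-z\|\le\delta$, we therefore have
\[
\frac{d}{dt}\|z_T-z\|\le C_\eta\delta^2\|z_T-z\|+C_\eta\delta\,|g_T-g| .
\]
Within $|t|\le m+1$, the last term acts only on two intervals of unit length. The initial difference is at most $C_\eta\delta e^{-am}$. Gr\"onwall's inequality gives
\[
\|z_T-z\|\le C_\eta\delta\,e^{-am}e^{2C_\eta\delta^2(m+1)}\le C_\eta\delta\,e^{-am/2},
\]
where we chose $\delta_0$ such that $8C_\eta\delta_0^2\le a$. For large $T_0$ this bound is below $\delta$, so it holds on the whole interval.

At $t=m+1$, Eqs.\,\eqref{eq:tails} and \eqref{eq:epsz} now give $\eps\le C_\eta\delta^2e^{-am}$. Energy conservation extends this bound to all later times. Increasing $T_0$ to absorb the prefactor proves (b) with $c_\eta=a/4$. \hfill$\square$

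\subsection{Speed limit}

The exponential dependence on $T$ cannot be improved, because the far tails remain staggered for a long time. The argument is of Lieb--Robinson type \cite{lieb1972}.

\begin{theorem}\label{th:limit}
Let $\delta$ be small. Start from $\phi^-$ at $t=0$ and apply any measurable ramp with $|g|\le g_{\max}$. Then
\[
\eps(T)\ge\delta^{\,C[T+\ln(2+g_{\max})]} .
\]
\end{theorem}

\begin{proof}
Equation~\eqref{eq:dnls} implies that $\sum_n2^{|n|}|\psi_n|^2$ grows at a relative rate of at most $2\delta\le1$, independently of $g$. To justify this, truncate the weight at a finite value and then remove the truncation. Hence $|\psi_n(t)|^2\le Ce^t2^{-|n|}$.

Write $\phi=\phi^-$ and $\Delta_n=\psi_n-e^{-i\mu_-t}\phi_n$. Then
\[
i\dot\Delta_n=-\delta(\Delta_{n+1}+\Delta_{n-1})+g|\psi_n|^2\Delta_n+\big(g|\psi_n|^2-g_-\phi_n^2\big)e^{-i\mu_-t}\phi_n .
\]
The second term only rotates the phase of $\Delta_n$. Equation~\eqref{eq:ratio} gives $\delta|\phi_{n\pm1}/\phi_n|\le2\mu_-$. The relative deviation $d_n=|\Delta_n/\phi_n|$ therefore obeys
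\[
d_n(t)\le\int_0^t\Big[2\mu_-(d_{n+1}+d_{n-1})+C(1+g_{\max})e^s2^{-|n|}\Big]ds .
\]
We iterate this inequality. The remainder tends to zero, because $d_n\le2/|\phi_n|$ grows at most exponentially in $|n|$. Summing over the two neighbors multiplies $2^{-|n|}$ by at most $5/2$, and we obtain
\[
d_n(T)\le C(1+g_{\max})\,2^{-|n|}e^{(5\mu_-+1)T}.
\]
There is thus a site $0\le n\le C[T+\ln(2+g_{\max})]$ with $d_n(T)\le1/2$ and $d_{n+1}(T)\le1/2$.

On each of these two sites, the phase of $\psi$ is within $\pi/6$ of the phase of $e^{-i\mu_-T}\phi$. Since $\phi$ alternates in sign, the phases of $\psi_n$ and $\psi_{n+1}$ differ by at least $2\pi/3$. For any $\alpha$, one of them differs from $\alpha$ by at least $\pi/3$. The target $\phi^+$ is positive and decreasing for $n\ge0$, so
\[
\eps\ge\tfrac12\min_\alpha\|\psi-e^{i\alpha}\phi^+\|^2\ge\tfrac38(\phi^+_{n+1})^2\ge\delta^{4n+5},
\]
where the last step uses Eq.\,\eqref{eq:ratio} and small $\delta$.
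\end{proof}

No bounded ramp of finite duration is therefore exact. Let $T_{\min}(\eps)$ be the shortest time in which the infidelity $\eps$ can be reached with $|g|\le g_{\max}$, where $g_{\max}\ge1+\max|\mu|$. Fixing a small $\eta$ and restoring units, Theorems~\ref{th:main} and \ref{th:limit} give
\begin{equation}\label{eq:Tmin}
\frac{\hbar}{G}\,\frac{\ln(1/\eps)}{C\ln(G/J)}\le T_{\min}(\eps)\le C\,\frac{\hbar}{G}\,\ln(1/\eps)
\end{equation}
for all sufficiently small $J/G$ and, at fixed $J/G$ and $g_{\max}$, all sufficiently small $\eps$.

\section{Conclusion}

We have shown that the interaction quench of Ref.\,\cite{source} can be made free of radiation by shaping the scattering length alone. A monotonic quench leaves an infidelity of order $(J/G)^2$. A weak resonant modulation reduces this to zero, and reaching an infidelity $\eps$ takes a time of order $\ln(1/\eps)$, which is optimal. The proof of Theorem~\ref{th:main} does not use the signs of $\mu_\pm$, and a time-dependent $J>0$ can be removed by rescaling time. The construction therefore also applies to changes of the lattice depth between single-site solitons.

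Our results have three limitations. They concern the lossless mean-field model of a single band, with known atom number. They require $J/G$ below a threshold that depends on the quench and that we have not evaluated, so we do not claim that they cover the parameters of Ref.\,\cite{source} or wide multi-site solitons. Finally, the prefactors in Eq.\,\eqref{eq:Tmin} differ by a factor of order $\ln(G/J)$. The explicit leading-order pulse in Eq.\,\eqref{eq:pulse} offers a starting point for testing the method in accordion lattices beyond this regime.

\end{document}
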